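\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\varGamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dua}[2]{\langle #1,#2\rangle}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Hel}{\mathfrak{H}_{\mathrm{el}}}
\newcommand{\Hrad}{H_{\mathrm{rad}}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\EC}{\mathcal{E}}
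\newcommand{\QC}{\mathcal{Q}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\AF}{\bm{\mathfrak{A}}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\valpha}{\bm{\alpha}}
\newcommand{\FLL}{F_{\mathrm{PFLL}}}
\newcommand{\FL}{F_{\mathrm{PFL}}}
\newcommand{\Fm}{\widetilde F}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1. #2}}

\title[Attainment and purification for Pauli--Fierz functionals]
{A short proof of attainment and purification for the Pauli--Fierz density functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

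\begin{document}

\begin{abstract}
Csirik, Laestadius, Penz, and Tellgren recently proved two theorems on
the constrained search for the Pauli--Fierz Hamiltonian at fixed
density and combined current density. The mixed-state search is lower
semicontinuous, equals the Lieb functional, and has optimizers, all of
finite mean photon number. The pure-state search has the same value.
We give a short, self-contained proof of both theorems under the
original hypotheses. The new ingredient is an explicit family of
coherent states on the $N$-particle phase space that is invariant under
permutations of the particles. It is obtained from the layer-cake
decomposition, and it lets us remove the soft photons, with the current
unchanged, by a single multiplication. No localization of electrons or
photons in space is needed for this step, and the remaining compactness
argument reduces to finitely many photon modes.
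\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Pauli--Fierz Hamiltonian \cite{PF,Spohn} is the standard model of
slow electrons interacting with quantized light.
Quantum-electrodynamical density-functional theory
\cite{Tokatly,Ruggenthaler} aims to describe this system by a few
one-body quantities, as ordinary density-functional theory does for
electrons alone.

For electrons alone, Lieb \cite{Lieb} showed that Levy's constrained
search \cite{Levy}, taken over mixed states, is attained and is the
convex conjugate of the ground-state energy. For the current-density
theory of Vignale and Rasolt \cite{VR} this is due to Kvaal,
Laestadius, Tellgren, and Helgaker \cite{Kvaal}. Csirik, Laestadius,
Penz, and Tellgren \cite{CLPT} have now proved it for the full
Pauli--Fierz model, with the density and a combined current density as
variables. They also found that in this model the search over pure
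states gives the same functional. A Hohenberg--Kohn theorem for these
variables followed in \cite{Csirik}. The two theorems of \cite{CLPT}
face the same obstacle: the energy does not bound the number of
low-frequency (soft) photons, and discarding these photons changes the
current.

Here we reprove both theorems (Theorems~\ref{thm-attainment} and
\ref{thm-purification}) for every particle number, every coupling, and
every form factor allowed in \cite{CLPT}. No result of that paper is
used. Its other results, on representability and on limiting regimes,
are not treated.

\emph{Removing soft photons.}
The soft part of the vector potential can be diagonalized, and then
acts as a classical field $\valpha$. To delete it without changing the
current, one multiplies the state by a unit vector
$K(\vx_1,\dots,\vx_N)$ in an auxiliary space, whose Berry connection
$-\ii\dua{K}{\dd K}$ is $-e\sum_n\valpha(\vx_n)\cdot\dd\vx_n$. The
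difficulty is that $K$ must be symmetric, to respect the Pauli
principle, and must have small derivatives even where electrons meet.
In \cite[Appendices B and C]{CLPT} such a multiplier is built for
bounded Lipschitz fields by an induction on $N$ that glues local
charts. The unbounded quantum field is then reduced to this case by
localizing the electrons, grouping them into clusters, and changing
the gauge on each cluster \cite[Lemma~5.8]{CLPT}.

We write down $K$ in closed form instead
(Proposition~\ref{prop-coherent}). The idea is visible for two
particles on a line. If $p_1\geq p_2\geq0$, then
\[
 p_1\,\dd x_1+p_2\,\dd x_2=(p_1-p_2)\,\dd x_1+p_2\,\dd(x_1+x_2).
\]
Only the first term singles out a particle, and its coefficient
vanishes exactly when the particles change order. We realize each term
$\delta\,\dd S$ by a vector $w(\delta,S)$ that is Lipschitz and
vanishes at $\delta=0$, so a change of order causes no discontinuity.
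The resulting bound is pointwise and quadratic in $\nabla\valpha$. It
can therefore be integrated directly against the state, which gives
Lemma~\ref{lem-removal}.

\emph{Compactness.}
Once the photon number is bounded, a limit state has to be found. In
\cite[Lemmas~5.1--5.7]{CLPT} this is done by geometric localization in
the photon position variable \cite{Lewin}, together with fractional
Hardy and Rellich theorems. We keep finitely many photon modes and
trace out the others (Lemma~\ref{lem-compact}). This needs a bound on
the mean photon number, so it is less general than
\cite[Lemma~5.7]{CLPT}, but it is the case the theorems require.

\emph{Earlier ideas used here.}
The overall plan is that of \cite{CLPT}. From there we take the
exchange of the soft field for a multiplier with prescribed connection,
the use of the Gaussian representation and of coherent vectors for this
purpose, purification by one soft photon, and the passage from
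soft-energy bounds to a photon-number bound. That every connection
comes from a family of unit vectors goes back to Narasimhan and Ramanan
\cite{NR}; compare the construction of currents by Lieb and Schrader
\cite{LS}. The decomposition \eqref{eq-layer} is the one underlying the
Lov\'asz extension \cite{Lovasz}. Sorting is a known source of symmetric
Lipschitz maps, for instance in Almgren's embedding \cite{DLS} and in
\cite{DLM}. Up to normalization, the vectors $w(\delta,S)$ are affine
coherent states \cite{AK}. The construction of the limit in
Lemma~\ref{lem-compact} follows the classical proof that states with
bounded particle number are normal \cite{Chaiken,CMR}. It uses a
familiar discretization of photon momenta (see \cite{BFS}) and a
Hilbert--Schmidt factorization as in \cite{Kvaal,CLPT}. What we believe
to be new is Proposition~\ref{prop-coherent} and the proof of
Lemma~\ref{lem-removal} based on it.

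\emph{Organization of the paper.}
Sections~\ref{sec-prelim} and \ref{sec-model} fix notation and define
the model. Section~\ref{sec-results} contains the statements and
Section~\ref{sec-proofs} their proofs. The appendix records the
standard diagonalization of the soft field.

\section*{Disclosure of AI use}
This text and its proofs were produced by an AI model. They have not
been formally verified.

\section{Preliminary notions}\label{sec-prelim}

\subsection{The bosonic Fock space}

All Hilbert spaces are separable, and inner products are linear in the
second argument. On the bosonic Fock space $\FC(\hh)$ we have the
vacuum $\Omega$, the field $\phi(f)=a^\dag(f)+a(f)$, the second
quantization $\dG(B)$, and the number operator $\NC=\dG(1)$. We use
the factorization
$\FC(\hh_1\oplus\hh_2)=\FC(\hh_1)\otimes\FC(\hh_2)$ freely; see
\cite[Section~5.2]{BR}. For injective $B\geq0$, the standard relations
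\[
 \|a(f)\xi\|\leq\|B^{-1/2}f\|\,\|\dG(B)^{1/2}\xi\|,\qquad
 \|a^\dag(f)\xi\|^2=\|a(f)\xi\|^2+\|f\|^2\|\xi\|^2
\]
give
\begin{equation}\label{eq-field}
 \|\phi(f)\xi\|^2\leq4\|B^{-1/2}f\|^2\|\dG(B)^{1/2}\xi\|^2
 +2\|f\|^2\|\xi\|^2.
\end{equation}

The coherent vector
$c(h)=e^{-\|h\|^2/2}\bigoplus_{n\geq0}h^{\otimes n}/\sqrt{n!}$ has
norm one, depends smoothly on $h$, and satisfies
$a(f)c(h)=\dua{f}{h}c(h)$. Along a curve $h(s)$, differentiating the
series gives $\dot c=(a^\dag(\dot h)-\Re\dua{h}{\dot h})c$. With
$r=-\ii(a^\dag(\dot h)-\dua{h}{\dot h})c$, it follows that
\begin{equation}\label{eq-coherent}
 -\ii\dot c=\Im\dua{h}{\dot h}\,c+r,\qquad
 \dua{c}{r}=0,\qquad\|r\|=\|\dot h\|.
\end{equation}

\subsection{Density matrices and purifications}

A \emph{purification} of a density matrix $\Gamma$ on $\HC$ is a vector
$\Phi\in\HC\otimes\VC$ with $\Tr_\VC|\Phi\rangle\langle\Phi|=\Gamma$.
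One example is $\sqrt\Gamma$, viewed in the Hilbert--Schmidt class
$\HC\otimes\overline\HC$. Operators on $\HC$ act trivially on $\VC$.
By the Schmidt decomposition, two purifications differ by a partial
isometry between their auxiliary spaces. Hence, for operators $A,B$ on
$\HC$, the number $\dua{A\Phi}{B\Phi}$ depends only on $\Gamma$. For
$B\geq0$ we write $\Tr(B\Gamma)=\|B^{1/2}\Phi\|^2\in[0,\infty]$, which
is lower semicontinuous in $\Gamma$ for the trace norm $\|\cdot\|_1$.

For an orthogonal projection $\Pi$, the Cauchy--Schwarz inequality
applied to $\Gamma-\Pi\Gamma\Pi=(1-\Pi)\Gamma+\Pi\Gamma(1-\Pi)$ gives
\begin{equation}\label{eq-compress}
 \|\Gamma-\Pi\Gamma\Pi\|_1\leq2\big(\Tr(1-\Pi)\Gamma\big)^{1/2}.
\end{equation}
Taking spectral projections for $\Pi$, we see that the density matrices
with $\Tr(L\Gamma)\leq C$ form a precompact set if $L\geq0$ has compact
resolvent. We also use the Powers--St\o rmer inequality
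$\|\sqrt\Gamma-\sqrt{\Gamma'}\|_2^2\leq\|\Gamma-\Gamma'\|_1$ \cite{PS}.

\section{Nonrelativistic quantum electrodynamics}\label{sec-model}

\subsection{The quantized field}

The setting is that of \cite{CLPT}. Let
$\hh=L^2(\RR^3\times\{1,2\})$, $\omega(\vk)=|\vk|$, and
$\Hrad=\dG(\omega)$. Fix $N\in\NN$, $e\geq0$, and a form factor with
\begin{equation}\label{eq-cutoff}
 \widehat\chi(\vk)=\overline{\widehat\chi(-\vk)},\qquad
 \widehat\chi\in L^2(\RR^3),\qquad
 M:=\|\widehat\chi/\sqrt\omega\|<\infty.
\end{equation}
For real measurable polarization vectors $\bm\epsilon_\sigma(\vk)$,
$\sigma=1,2$, orthonormal and orthogonal to $\vk$, the vector potential
$\AF(\vx)$ has the components $\phi(G^\mu_\vx)$, where
\[
 G^\mu_\vx(\vk,\sigma)=2^{-1/2}\epsilon^\mu_\sigma(\vk)\,
 \widehat\chi(-\vk)\,e^{-\ii\vk\cdot\vx},\qquad\mu=1,2,3.
\]
The map $\vx\mapsto G^\mu_\vx\in\hh$ is continuous, and
\begin{equation}\label{eq-G}
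 \sum_{\mu,\sigma}|G^\mu_\vx(\vk,\sigma)|^2=|\widehat\chi(\vk)|^2.
\end{equation}

\subsection{Energy, density, and current}

Let $\Hel$ be the antisymmetric subspace of $L^2((\RR^3)^N)$. Vectors
in $\HC=\Hel\otimes\FC(\hh)$ are regarded as functions of
$\vX=(\vx_1,\dots,\vx_N)$. Let $\QC\subset\HC$ be the Hilbert space
with squared norm $\|\Psi\|^2+\|\nabla\Psi\|^2+\|\Hrad^{1/2}\Psi\|^2$.
With $\vD_n=-\ii\nabla_n-e\AF(\vx_n)$ and
$W=\sum_{n<m}|\vx_n-\vx_m|^{-1}$, the internal energy is
\[
 \boxed{\EC(\Psi)=\frac12\sum_{n=1}^N\|\vD_n\Psi\|^2
 +\|W^{1/2}\Psi\|^2+\|\Hrad^{1/2}\Psi\|^2.}
\]
By \eqref{eq-field} with $B=\omega$ and Hardy's inequality,
$\EC(\Psi)+\|\Psi\|^2$ is equivalent to the squared norm of $\QC$. It
is this closed form that defines the Hamiltonian $H^{0,0}$ of
\cite{CLPT}. The density and the combined current density are
\begin{align*}
 \rho_\Psi(\vx_1)&=N\int\|\Psi(\vX)\|^2\,\dd\vx_2\cdots\dd\vx_N,\\
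 \vj_\Psi(\vx_1)&=N\Re\int\dua{\Psi(\vX)}{(\vD_1\Psi)(\vX)}\,
 \dd\vx_2\cdots\dd\vx_N.
\end{align*}
We call $(\rho_\Psi,\vj_\Psi)$ the \emph{pair} of $\Psi$.

Let $\DC$ be the set of density matrices on $\HC$ of finite energy,
that is, with a purification in $\QC\otimes\VC$. The same formulas,
applied to a purification, define $\EC(\Gamma)=\Tr(H^{0,0}\Gamma)$,
$\rho_\Gamma$, and $\vj_\Gamma$. These are affine functions on the
convex set $\DC$. All pairs lie in the real Banach space
$\XC\times\YC$, where
\[
 \XC=L^1(\RR^3)\cap L^3(\RR^3),\qquad
 \YC=L^1(\RR^3;\RR^3)\cap L^{3/2}(\RR^3;\RR^3).
\]
Indeed, $\sqrt\rho$ is the norm of a Hilbert-space-valued $H^1$
function, so $\sqrt\rho\in H^1\subset L^2\cap L^6$, and by the
Cauchy--Schwarz inequality $|\vj|$ is at most $\sqrt\rho$ times an
$L^2$ function.

\section{Main results}\label{sec-results}

Throughout, $C$, $C_0$, and $C_1$ denote constants that depend only on
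$N$, $e$, and $\widehat\chi$, unless they bound a given sequence.

\subsection{Universal density functionals}

The pure-state and mixed-state constrained searches are
\begin{align*}
 \FLL(\rho,\vj)&=\inf\{\EC(\Psi):\Psi\in\QC,\ \|\Psi\|=1,\
 (\rho_\Psi,\vj_\Psi)=(\rho,\vj)\},\\
 \Fm(\rho,\vj)&=\inf\{\EC(\Gamma):\Gamma\in\DC,\
 (\rho_\Gamma,\vj_\Gamma)=(\rho,\vj)\},
\end{align*}
with $\inf\emptyset=+\infty$. For
$(u,\vA)\in\XC^*\times\YC^*=(L^\infty+L^{3/2})\times(L^\infty+L^3)$,
let $\overline E(u,\vA)$ be the ground-state energy in the external
vector potential $\vA$ and the scalar potential $u-\frac12|\vA|^2$
\cite{Tellgren}. Expanding $\|(\vD_n+\vA(\vx_n))\Psi\|^2$ shows that
\begin{equation}\label{eq-Ebar}
 \overline E(u,\vA)=\inf_{(\rho,\vj)\in\XC\times\YC}
 \big[\FLL(\rho,\vj)+\dua{u}{\rho}+\dua{\vA}{\vj}\big].
\end{equation}
The Lieb functional is
\[
 \FL(\rho,\vj)=\sup_{(u,\vA)\in\XC^*\times\YC^*}
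 \big[\overline E(u,\vA)-\dua{u}{\rho}-\dua{\vA}{\vj}\big].
\]

\subsection{Optimizers and purification}

The following are Theorems~4.8 and 4.10 of \cite{CLPT}. The
photon-number bound is stated there with right-hand side
$C(1+\Fm(\rho,\vj))$.

\begin{theorem}[Existence of optimizers]\label{thm-attainment}
If $\Fm(\rho,\vj)<\infty$, then the infimum defining it is attained,
and every optimizer $\Gamma$ satisfies
\[
 \Tr(\NC\Gamma)\leq\Fm(\rho,\vj)+C.
\]
Moreover, $\Fm$ is norm lower semicontinuous on $\XC\times\YC$, and
$\Fm=\FL$.
\end{theorem}

\begin{theorem}[Soft-photon purification]\label{thm-purification}
Given $\Gamma\in\DC$ and $\varepsilon>0$, some unit vector
$\Psi\in\QC$ of finite mean photon number satisfies
\[
 (\rho_\Psi,\vj_\Psi)=(\rho_\Gamma,\vj_\Gamma),\qquad
 \EC(\Psi)\leq\EC(\Gamma)+\varepsilon.
\]
Hence, on all of $\XC\times\YC$,
\[
 \boxed{\FLL=\Fm=\FL.}
\]
Where this value is finite, the pure-state search is attained exactly
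when the mixed-state search has an optimizer of rank one.
\end{theorem}

\subsection{Symmetric coherent states}

Both theorems rest on the next statement, which does not involve the
model. Write $\vP=(\vp_1,\dots,\vp_N)\in(\RR^3)^N$.

\begin{proposition}[Symmetric coherent states]\label{prop-coherent}
There are a Hilbert space $\TC$ and a locally Lipschitz map
$K:(\RR^3)^N\times(\RR^3)^N\to\TC$ with $\|K\|=1$ such that:
\begin{enumerate}[(i)]
\item $K(\vX,\vP)$ is invariant under permutations of the $N$ points
$(\vx_n,\vp_n)$.
\item Along every $C^1$ curve $s\mapsto(\vX(s),\vP(s))$, for almost
every $s$,
\[
 -\ii\dot K=(\vP\cdot\dot\vX)\,K+r,\qquad\dua{K}{r}=0,\qquad
 \|r\|^2\leq10N^2\big(|\dot\vX|^2+|\dot\vP|^2\big).
\]
\end{enumerate}
\end{proposition}

The usual coherent states
$e^{\ii\vP\cdot\vX/2}c((\vP+\ii\vX)/\sqrt2)$ satisfy (ii), by
\eqref{eq-coherent}. The point is to have (i) as well.

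\section{Proofs}\label{sec-proofs}

\subsection{Proof of Proposition~\ref{prop-coherent}}
\leavevmode

\step{1}{A map on the half-plane.}
For $\delta\geq0$ and $S\in\RR$, define $w(\delta,S)\in L^2(0,\infty)$
by
\[
 w(\delta,S)(y)=2\delta^{3/2}e^{-y(\delta-\ii S)}.
\]
For $\delta>0$ the integrals $\int_0^\infty y^l|w|^2\dd y$, $l=0,1,2$,
equal $2\delta^2$, $\delta$, and $1$. Along a curve in the open
half-plane,
$\dot w=\big[(\frac3{2\delta}-y)\dot\delta+\ii y\dot S\big]w$, and so
\begin{equation}\label{eq-w}
 \Im\dua{w}{\dot w}=\delta\dot S,\qquad
 \|\dot w\|^2=\tfrac52\dot\delta^2+\dot S^2.
\end{equation}
Thus $w$ is Lipschitz on the open half-plane, and on its closure too
because $\|w\|=\sqrt2\,\delta$. A Lipschitz function of one variable
has derivative zero almost everywhere on its zero set. Along a locally
Lipschitz curve in the closed half-plane we therefore have, for almost
every $s$, either $\delta>0$ and \eqref{eq-w}, or $\delta=0$ and
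$w=\dot w=0$.

\step{2}{The layer-cake decomposition.}
For $x\in\RR^N$, $p\in[0,\infty)^N$, and nonempty
$I\subset\{1,\dots,N\}$, put
\[
 S_I(x)=\sum_{n\in I}x_n,\qquad
 \delta_I(p)=\Big(\min_{n\in I}p_n-\max_{n\notin I}p_n\Big)_+,
\]
where the maximum over the empty set is $0$. Then $\delta_I(p)$ is the
length of the interval of levels $t>0$ with $\{n:p_n>t\}=I$. Hence
\begin{equation}\label{eq-layer}
 p_n=\sum_{I\ni n}\delta_I(p).
\end{equation}
Since superlevel sets are nested, at most one $I$ of each cardinality
has $\delta_I(p)>0$. Define
\[
 g(x,p)=\bigoplus_{m=1}^N\ \sum_{|I|=m}w\big(\delta_I(p),S_I(x)\big)
 \in L^2(0,\infty)^N.
\]
This map is Lipschitz. It is invariant under permutations of the points
$(x_n,p_n)$, which only reorder each sum. Along a locally Lipschitz
curve, for almost every $s$, only the sets with $\delta_I>0$ contribute
to $g$ and $\dot g$, and they occupy different summands. By
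\eqref{eq-w} and \eqref{eq-layer},
\[
 \Im\dua{g}{\dot g}=\sum_I\delta_I\dot S_I
 =\sum_{n=1}^N\dot x_n\sum_{I\ni n}\delta_I=p\cdot\dot x.
\]
At most $N$ sets contribute, and each has
$\dot\delta_I^2\leq2|\dot p|^2$ and $\dot S_I^2\leq N|\dot x|^2$.
Therefore $\|\dot g\|^2\leq5N^2(|\dot x|^2+|\dot p|^2)$.

\step{3}{Three dimensions and both signs.}
Let $x^\mu=(x_1^\mu,\dots,x_N^\mu)$ and
$p^\mu=(p_1^\mu,\dots,p_N^\mu)$. With positive parts taken entrywise,
put
\[
 h(\vX,\vP)=\bigoplus_{\mu=1}^3\bigoplus_{\pm}
 g\big({\pm x^\mu},(\pm p^\mu)_+\big),\qquad
 K=c(h)\in\TC:=\FC\big(L^2(0,\infty)^{6N}\big).
\]
Since $p_+-(-p)_+=p$, Step 2 gives
$\Im\dua{h}{\dot h}=\vP\cdot\dot\vX$ and
$\|\dot h\|^2\leq10N^2(|\dot\vX|^2+|\dot\vP|^2)$. Now (ii) follows from
\eqref{eq-coherent}, and (i) is inherited from $g$. \qed

\subsection{Removal of soft photons}

For $\kappa>0$, put
\[
 b_\kappa=\|\one_{\{\omega<\kappa\}}\widehat\chi\|,\qquad
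 E_\kappa(\Gamma)=\Tr\big(\dG(\omega\one_{\{\omega<\kappa\}})\Gamma\big),
 \qquad
 \NC_{\geq\kappa}=\dG(\one_{\{\omega\geq\kappa\}}).
\]
Note that $b_\kappa\to0$ as $\kappa\downarrow0$.

\begin{lemma}[Soft-photon removal]\label{lem-removal}
For every $\Gamma\in\DC$ and $0<\kappa\leq1$ there is a unit vector
$\Psi_\kappa\in\QC$ with the same pair as $\Gamma$ such that
\begin{gather}
 \EC(\Psi_\kappa)\leq\EC(\Gamma)-\tfrac12E_\kappa(\Gamma)
 +C_0(\kappa^2+b_\kappa^2),\label{eq-removal-energy}\\
 \dua{\Psi_\kappa}{\NC\Psi_\kappa}=1+\Tr(\NC_{\geq\kappa}\Gamma).
 \label{eq-removal-number}
\end{gather}
\end{lemma}

\begin{proof}
Split the modes at $\omega=\kappa$, so that
$\FC(\hh)=\FC_{\geq}\otimes\FC_<$ and $\AF=\AF_\geq+\AF_<$. Put
$\vD_n^\geq=-\ii\nabla_n-e\AF_\geq(\vx_n)$ and
$g^\mu_\vx=\one_{\{\omega<\kappa\}}G^\mu_\vx$. Let
$\Phi\in\QC\otimes\VC$ purify $\Gamma$. By Lemma~\ref{lem-gauss},
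$\FC_<$ is a space $L^2(\PP)$ of functions of a variable $q$, on which
$\AF_<(\vx)$ is multiplication by a real field $\valpha_q(\vx)$ that is
$C^1$ in $\vx$. Thus $\Phi$ is a function
$\Phi(\vX,q)\in\FC_\geq\otimes\VC$, of class $H^1$ in $\vX$ for almost
every $q$, and
\[
 \vD_n\Phi=\vD_n^\geq\Phi-e\valpha_q(\vx_n)\Phi.
\]

\step{1}{The soft field becomes a Berry connection.}
For $\lambda>0$, define
\begin{gather*}
 K_q(\vX)=K\Big(\lambda\vX,\,
 -\frac e\lambda\big(\valpha_q(\vx_1),\dots,\valpha_q(\vx_N)\big)\Big),\\
 \Phi'(\vX,q)=\Phi(\vX,q)\otimes K_q(\vX).
\end{gather*}
The map $K_q$ is locally Lipschitz and symmetric, so $\Phi'$ is
antisymmetric. Proposition~\ref{prop-coherent}, applied along the
coordinate lines of $\vX$, gives almost everywhere
\begin{gather*}
 -\ii\nabla_nK_q=-e\valpha_q(\vx_n)K_q+\vR_n,\qquad
 \dua{K_q}{\vR_n}=0,\\
 \|\vR_n\|^2\leq10N^2\big(3\lambda^2
 +e^2\lambda^{-2}|\nabla\valpha_q(\vx_n)|^2\big).
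\end{gather*}
By the product rule,
\begin{equation}\label{eq-product}
 \vD_n^\geq\Phi'=(\vD_n\Phi)\otimes K_q+\Phi\otimes\vR_n.
\end{equation}
The last term is orthogonal, at each point $(\vX,q)$, both to the first
term and to $\Phi'$.

We estimate this term. The operator $\partial_\nu\alpha^\mu_q(\vx)$ is
$\phi(\partial_\nu g^\mu_\vx)$, where
$\partial_\nu g^\mu_\vx=-\ii k_\nu g^\mu_\vx$. Apply \eqref{eq-field} on
$\FC_<$ with $B=\omega$ to $\Phi(\vX)$, use \eqref{eq-G} and
$|\vk|<\kappa$, and integrate over $\vX$. This gives
\[
 \big\|\,|\nabla\valpha_q(\vx_n)|\,\Phi\big\|^2
 \leq\kappa^2\big(4M^2E_\kappa(\Gamma)+2b_\kappa^2\big).
\]
With the choice $\lambda^2=(1+40N^3e^2M^2)\kappa^2$, we obtain
\begin{equation}\label{eq-cost}
\begin{split}
 \frac12\sum_{n=1}^N\|\Phi\otimes\vR_n\|^2
 &\leq15N^3\lambda^2+10N^3e^2\frac{\kappa^2}{\lambda^2}
 \big(2M^2E_\kappa(\Gamma)+b_\kappa^2\big)\\
 &\leq\tfrac12E_\kappa(\Gamma)+C(\kappa^2+b_\kappa^2).
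\end{split}
\end{equation}
Since $K_q$ is a unit vector, every nonnegative operator on $\FC_\geq$
has the same expectation in $\Phi'$ as in $\Phi$. In particular
$\AF_\geq(\vx_n)\Phi'$ is square integrable. By \eqref{eq-product} and
\eqref{eq-cost}, so is $\nabla_n\Phi'$.

\step{2}{One soft photon carries all auxiliary variables.}
We have $\Phi'\in\Hel\otimes\FC_\geq\otimes\VC'$ with
$\VC'=L^2(\PP)\otimes\VC\otimes\TC$. Embed $\VC'$ isometrically into
the infinite-dimensional space of one-photon states supported in
$\{\omega<\kappa^2\}$, which is a subspace of $\FC_<$. Let
$\Psi=\Psi_\kappa\in\HC$ be the image of $\Phi'$. It has exactly one
soft photon, of energy at most $\kappa^2$, and its hard photons are
distributed as in $\Gamma$. Hence $\Psi\in\QC$,
\eqref{eq-removal-number} holds, and
\[
 \|\Hrad^{1/2}\Psi\|^2\leq\Tr(\Hrad\Gamma)-E_\kappa(\Gamma)+\kappa^2.
\]
Since $\|\Psi(\vX)\|=\|\Phi(\vX)\|$, the norm, the density, and the
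Coulomb energy are those of $\Gamma$.

The vectors $\Psi(\vX)$ and $(\vD_n^\geq\Psi)(\vX)$ contain one soft
photon, while $\AF_<(\vx_n)\Psi(\vX)$ is a combination of states with
zero or two. It is therefore orthogonal to both. With
\eqref{eq-product}, this gives
\[
 \dua{\Psi(\vX)}{(\vD_1\Psi)(\vX)}
 =\dua{\Phi'(\vX)}{(\vD_1^\geq\Phi')(\vX)}
 =\dua{\Phi(\vX)}{(\vD_1\Phi)(\vX)},
\]
so $\vj_\Psi=\vj_\Gamma$. It also gives
\[
 \|\vD_n\Psi\|^2=\|\vD_n\Phi\|^2+\|\Phi\otimes\vR_n\|^2
 +e^2\|\AF_<(\vx_n)\Psi\|^2.
\]
The last term is at most $6e^2b_\kappa^2$, by \eqref{eq-field} on
$\FC_<$ with $B=1$. Adding the kinetic, Coulomb, and radiation energies
and using \eqref{eq-cost} proves \eqref{eq-removal-energy}.
\end{proof}

\subsection{Lower semicontinuity at bounded photon number}

\begin{lemma}[Limit states]\label{lem-compact}
Let $\Gamma_j\in\DC$ satisfy
$\sup_j[\EC(\Gamma_j)+\Tr(\NC\Gamma_j)]<\infty$, and let their pairs
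converge in $L^1$ to $(\rho,\vj)$. Then some $\Gamma\in\DC$ has the
pair $(\rho,\vj)$ and satisfies
$\EC(\Gamma)\leq\liminf_j\EC(\Gamma_j)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the energies converge to their lower
limit.

\step{1}{Finitely many modes.}
Let $P_m$ project $\hh$ onto the functions that vanish for
$\vk\notin[-m,m)^3$ and, for each polarization, are constant on the
dyadic cubes of side $2^{-m}$. These finite-rank projections increase
strongly to $1$. Let $\omega_m$ be the step function equal to the
infimum of $\omega$ on each such cube of $\RR^3$. It commutes with
$P_m$, and $\omega_m\leq\omega\leq\omega_m+2^{1-m}$. Hence
$P_m\omega P_m\leq\omega+2^{1-m}$.

Write $\HC=\HC_m\otimes\FC((1-P_m)\hh)$ with
$\HC_m=\Hel\otimes\FC(P_m\hh)$. For a density matrix $\gamma$ on $\HC$,
let $T_m\gamma$ be its partial trace over the last factor, tensored
with the vacuum of that factor. Then $T_m$ is a trace-norm contraction,
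$T_mT_\ell=T_m$ for $\ell\geq m$, and
\begin{equation}\label{eq-Tm}
\begin{aligned}
 \Tr(\NC\,T_m\gamma)&=\Tr(\dG(P_m)\gamma)\leq\Tr(\NC\gamma),\\
 \Tr(\Hrad T_m\gamma)&=\Tr(\dG(P_m\omega P_m)\gamma)
 \leq\Tr(\Hrad\gamma)+2^{1-m}\Tr(\NC\gamma).
\end{aligned}
\end{equation}
Let $\Pi$ project onto the vacuum of the last factor. Then
$1-\Pi\leq\dG(1-P_m)$, and $T_m$ fixes $\Pi\gamma\Pi$. If
$\Tr(\NC\gamma)<\infty$, it follows from \eqref{eq-compress} that
\begin{equation}\label{eq-Tm-close}
 \|\gamma-T_m\gamma\|_1\leq2\|\gamma-\Pi\gamma\Pi\|_1
 \leq4\big(\Tr(\NC\gamma)-\Tr(\NC\,T_m\gamma)\big)^{1/2}.
\end{equation}

\step{2}{The limit state.}
The densities converge in $L^1$, so there are radii
$R_l\uparrow\infty$ with
$\int_{|\vx|>R_l}\rho_{\Gamma_j}\leq2^{-l}$ for all $j$ and $l\geq1$.
Put $V=\sum_{l\geq1}\one_{\{|\vx|>R_l\}}$. On $\HC_m$, the operator
$\sum_n(-\Delta_n+V(\vx_n))+\NC$ has compact resolvent, and its
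expectation in $T_m\Gamma_j$ is bounded. Thus $(T_m\Gamma_j)_j$ is
precompact, and along a diagonal subsequence
$T_m\Gamma_j\to\gamma_m$ in trace norm for every $m$.

For $\ell\geq m$ we have $T_m\gamma_\ell=\gamma_m$. The numbers
$\nu_m=\Tr(\NC\gamma_m)$ are therefore increasing, and they are bounded
by $\sup_j\Tr(\NC\Gamma_j)$. By \eqref{eq-Tm-close},
$\|\gamma_\ell-\gamma_m\|_1\leq4(\nu_\ell-\nu_m)^{1/2}$, so $\gamma_m$
converges to a density matrix $\Gamma$. Choose $j_1<j_2<\cdots$ with
$\|T_m\Gamma_{j_m}-\gamma_m\|_1\leq1/m$, and put
\[
 \Psi_m=\sqrt{\Gamma_{j_m}},\qquad
 \Phi_m=\sqrt{T_m\Gamma_{j_m}},\qquad\Phi=\sqrt\Gamma.
\]
By the Powers--St\o rmer inequality, $\Phi_m\to\Phi$ in
$\HC\otimes\overline\HC$. Since $T_m$ preserves the electronic reduced
state, \eqref{eq-Tm} shows that $\Phi_m$ is bounded in
$\QC\otimes\overline\HC$. So $\Gamma\in\DC$, and
$\Phi_m\rightharpoonup\Phi$ weakly in that space.

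\step{3}{The constraints and the energy.}
Let $\eta\in C_c(\RR^3;[0,1])$ act by multiplication in $\vx_1$. Let
$\vD^{(m)}$ be $\vD_1$ with $G^\mu_\vx$ replaced by $P_mG^\mu_\vx$.
The operators $\eta$ and $\vD^{(m)}$ involve only the electrons and the
modes in $P_m\hh$, and $\Phi_m$ and $\Psi_m$ have the same reduced
state on $\HC_m$. Hence
\[
 \|\eta\vD^{(m)}\Phi_m\|=\|\eta\vD^{(m)}\Psi_m\|,\qquad
 \dua{\eta\Phi_m}{\vD^{(m)}\Phi_m}=\dua{\eta\Psi_m}{\vD^{(m)}\Psi_m}.
\]
For $\Xi=\Phi_m$ or $\Psi_m$, the photon-number bound and
\eqref{eq-field} with $B=1$ give
\[
 \|\eta(\vD_1-\vD^{(m)})\Xi\|
 \leq C\max_\mu\sup_{\vx\in\supp\eta}\|(1-P_m)G^\mu_\vx\|
 \longrightarrow0,
\]
because $\{G^\mu_\vx:\vx\in\supp\eta\}$ is compact in $\hh$. So both
equalities hold with $\vD_1$ in place of $\vD^{(m)}$, up to errors that
tend to zero.

Now $\eta\Phi_m\to\eta\Phi$ in norm and
$\vD_1\Phi_m\rightharpoonup\vD_1\Phi$ weakly. Therefore
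\[
 \int\eta\,\vj_\Gamma=\lim_mN\Re\dua{\eta\Phi_m}{\vD_1\Phi_m}
 =\lim_mN\Re\dua{\eta\Psi_m}{\vD_1\Psi_m}=\int\eta\,\vj.
\]
Likewise
$\int\eta\rho_\Gamma=\lim_mN\dua{\eta\Phi_m}{\Phi_m}=\int\eta\rho$, so
$\Gamma$ has the pair $(\rho,\vj)$. Finally, the quantity
\[
 \EC_\eta(\Xi)=\frac N2\|\eta\vD_1\Xi\|^2+\|W^{1/2}\Xi\|^2
 +\|\Hrad^{1/2}\Xi\|^2
\]
is weakly lower semicontinuous on $\QC\otimes\overline\HC$, and
$\EC_\eta\leq\EC$ by antisymmetry. The above comparison and
\eqref{eq-Tm} give $\EC_\eta(\Phi_m)\leq\EC_\eta(\Psi_m)+o(1)$. Hence
$\EC_\eta(\Phi)\leq\lim_m\EC(\Gamma_{j_m})$. Letting $\eta\uparrow1$
completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-attainment} and
\ref{thm-purification}}
\leavevmode

\step{1}{Purification.}
Given $\Gamma\in\DC$ and $\varepsilon>0$, apply Lemma~\ref{lem-removal}
with $\kappa$ so small that $C_0(\kappa^2+b_\kappa^2)\leq\varepsilon$.
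The photon number \eqref{eq-removal-number} is finite because
$\NC_{\geq\kappa}\leq\Hrad/\kappa$. This proves the first assertion of
Theorem~\ref{thm-purification}. Since pure states belong to $\DC$, it
follows that $\FLL=\Fm$, and with it the assertion on rank-one
optimizers.

\step{2}{The photon number.}
Let $\Gamma\in\DC$ have the pair $(\rho,\vj)$, and put
$d=\EC(\Gamma)-\Fm(\rho,\vj)$. For $0<t\leq1$, the vector $\Psi_t$ of
Lemma~\ref{lem-removal} has the same pair, so
$\EC(\Psi_t)\geq\Fm(\rho,\vj)$. By \eqref{eq-removal-energy},
\[
 E_t(\Gamma)\leq2d+2C_0(t^2+b_t^2).
\]
For $0<\kappa\leq1$ we have the pointwise inequality
\[
 \one_{\{\omega\geq\kappa\}}\leq\omega
 +\int_\kappa^1\omega\one_{\{\omega<t\}}\,\frac{\dd t}{t^2},
\]
and $\int_0^\infty b_t^2\,t^{-2}\dd t=M^2$ by Tonelli's theorem. With
$C_1=2C_0(1+M^2)$, we conclude that
\begin{equation}\label{eq-number}
 \Tr(\NC_{\geq\kappa}\Gamma)
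 \leq\Tr(\Hrad\Gamma)+\int_\kappa^1E_t(\Gamma)\frac{\dd t}{t^2}
 \leq\EC(\Gamma)+\frac{2d}{\kappa}+C_1.
\end{equation}
For an optimizer $d=0$, and letting $\kappa\downarrow0$ gives
$\Tr(\NC\Gamma)\leq\Fm(\rho,\vj)+C_1$.

\step{3}{Attainment and lower semicontinuity.}
Let $(\rho_j,\vj_j)\to(\rho,\vj)$ in $\XC\times\YC$, with
$F_j:=\Fm(\rho_j,\vj_j)$ finite and converging to a finite limit. Put
$\kappa_j=1/j$, and choose a state in $\DC$ with the pair
$(\rho_j,\vj_j)$ and energy at most $F_j+\kappa_j$. Apply
Lemma~\ref{lem-removal} to it with $\kappa=\kappa_j$. By
\eqref{eq-number} with $d\leq\kappa_j$, the resulting vector $\Xi_j$,
which has the pair $(\rho_j,\vj_j)$, satisfies
\[
 \EC(\Xi_j)\leq F_j+\kappa_j+C_0(\kappa_j^2+b_{\kappa_j}^2),\qquad
 \dua{\Xi_j}{\NC\Xi_j}\leq F_j+4+C_1.
\]
Lemma~\ref{lem-compact} provides $\Gamma\in\DC$ with the pair
$(\rho,\vj)$ and $\EC(\Gamma)\leq\lim_jF_j$. This proves that $\Fm$ is
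lower semicontinuous. For a constant sequence of pairs, it proves that
the infimum is attained.

\step{4}{Duality.}
The functional $\Fm$ is nonnegative, not identically infinite, convex,
and lower semicontinuous on the Banach space $\XC\times\YC$. By the
Fenchel--Moreau theorem it equals its biconjugate. Since $\FLL=\Fm$,
equation \eqref{eq-Ebar} reads
$\overline E(u,\vA)=-\Fm^*(-u,-\vA)$, and so $\FL=\Fm^{**}=\Fm$. Both
theorems are proved. \qed

\appendix

\section{Gaussian representation of the soft field}

We use the Wiener--It\^o--Segal isomorphism \cite{Simon,Janson} in the
following form. Let $(\xi_l)_{l\in\NN}$ be an orthonormal basis of a
one-particle space, and let $\PP$ be the product of standard Gaussian
measures on $\RR^\NN$. Then the Fock space can be identified unitarily
with $L^2(\PP)$ so that, for every real sequence $(z_l)\in\ell^2$, the
field $\phi(\sum_lz_l\xi_l)$ is multiplication by $\sum_lz_lq_l$.

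\begin{lemma}\label{lem-gauss}
Let $\kappa>0$ and $g^\mu_\vx=\one_{\{\omega<\kappa\}}G^\mu_\vx$. There
are an identification of $\FC(\one_{\{\omega<\kappa\}}\hh)$ with
$L^2(\PP)$ and a jointly measurable field $\valpha_q(\vx)\in\RR^3$, of
class $C^1$ in $\vx$, such that for every $\vx$ the operators
$\phi(g^\mu_\vx)$ and $\phi(\partial_\nu g^\mu_\vx)$ are multiplication
by $\alpha^\mu_q(\vx)$ and $\partial_\nu\alpha^\mu_q(\vx)$.
\end{lemma}

\begin{proof}
The inner products
\[
 \dua{g^\mu_\vx}{g^\nu_\vy}=\frac12\int_{|\vk|<\kappa}
 \Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{|\vk|^2}\Big)
 |\widehat\chi(\vk)|^2e^{\ii\vk\cdot(\vx-\vy)}\,\dd\vk
\]
are real, since $|\widehat\chi|$ is even by \eqref{eq-cutoff}. Take an
orthonormal basis of the closed real span of the $g^\mu_\vx$, and
extend it to an orthonormal basis $(\xi_l)$ of
$\one_{\{\omega<\kappa\}}\hh$. The coefficients
$z_l^\mu(\vx)=\dua{\xi_l}{g^\mu_\vx}$ are real and smooth, with
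$\sum_l|\partial^\beta z_l^\mu(\vx)|^2\leq\kappa^{2|\beta|}b_\kappa^2$
for every multi-index $\beta$. The functions $q_l$ are orthonormal in
$L^2(\PP)$, so the series $\alpha^\mu_q(\vx)=\sum_lz_l^\mu(\vx)q_l$
converges in $L^2(\PP;H^3(U))$ for every ball $U\subset\RR^3$. As
$H^3(U)$ embeds continuously in $C^1(\overline U)$, the sum is $C^1$ in
$\vx$ outside a null set of $q$, on which we set it to zero. For the
same reason its value and its first derivatives at each $\vx$ are given
by the termwise series in $L^2(\PP)$.
\end{proof}

\end{document}
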